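\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\irri}[2]{{\rm Irr}_{#1}(#2)}
\newcommand{\acd}[1]{{\rm acd}(#1)}
\newcommand{\acdd}[2]{{\rm acd}_{#1}(#2)}
\newcommand{\sol}[1]{{\rm sol}(#1)}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title[Average degrees and quotients]{Average character degrees and quotient groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15.}
\keywords{character degrees, quotient groups, averages}

\begin{abstract}
We prove that if $N$ is a normal subgroup of a finite group $G$ and the irreducible characters of $G$ have average degree $a$, then those of $G/N$ have average degree at most $(a+1)^2/4$.  We give examples showing that the average can increase on passing to a quotient, and that a slightly finer form of our bound is best possible at every even integer.  This settles both parts of a question of Moret\'o.  We also obtain a quadratic bound for characters of $p'$-degree, and we show that no bound exists for rational or real characters.
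\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite.  Given a group $G$, let $\irr G$ be its set of irreducible characters and let $k(G) = |\irr G|$.  The average character degree of $G$ is
$$
\acd G = \frac 1{k(G)} \sum_{\chi \in \irr G} \chi (1).
$$
Small values of this number restrict the structure of $G$.  For example, Isaacs, Loukaki, and Moret\'o showed in \cite{ILM} that $G$ is nilpotent when $\acd G < 4/3$, and Moret\'o and Hung showed in \cite{MoNg} that $G$ is solvable when $\acd G < 16/5$.

Results of this kind are proved by induction, so one needs to know what happens to the average in a quotient.  For the average class size there is no difficulty, since it cannot increase (Lemma 2 (ii) of \cite{GR}).  For character degrees, the comparison has been made under extra hypotheses.  Lewis showed in \cite{lewis} that an average which is at most $2$ does not increase when one factors out a minimal normal subgroup.  Hung and Tiep used a similar argument in Section 2 of \cite{HT} for normal subgroups contained in $G'$.  Mart\'inez, in Lemma 2.5 of \cite{mart}, obtained $\acd {G/N} \le \acd G$ in a situation where characters of $N$ extend to $G$.

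In Question 5.1 of \cite{moreto}, Moret\'o asked about an arbitrary normal subgroup $N$ of an arbitrary group $G$.  Is $\acd {G/N}$ bounded in terms of $\acd G$?  Is it even true that $\acd {G/N} \le \acd G$?  We show that the first answer is yes and the second is no.  We begin with the bound, whose proof does not use the classification of finite simple groups.

\begin{theorem} \label{first}
Let $N$ be a normal subgroup of $G$.  Then there is a positive integer $D$ so that
$$
\acd {G/N} \le D \, (\acd G + 1 - D).
$$
In particular, $\acd {G/N} \le (\acd G + 1)^2/4$.
\end{theorem}

The fact that $D$ is an integer gives a little more.

\begin{corollary} \label{first a}
Let $N$ be a normal subgroup of $G$, and let $m$ be a positive integer.
\begin{enumerate}
\item If $\acd G \le 2m$, then $\acd {G/N} \le m(m+1)$.
\item If $\acd G \le 2$, then $\acd {G/N} \le \acd G$.
\end{enumerate}
\end{corollary}

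Our next result shows that both statements are best possible.  In particular, the number $2$ that appears in \cite{lewis} is exactly the point beyond which the average can increase.

\begin{theorem} \label{second}
Let $\epsilon > 0$ and let $m$ be a positive integer.  Each of the following holds for some solvable group $G$ and normal subgroup $N$:
\begin{enumerate}
\item $\acd G < 2m$ and $\acd {G/N} > m(m+1) - \epsilon$,
\item $\acd G < \acd {G/N} < 2 + \epsilon$.
\end{enumerate}
\end{theorem}

Thus, the supremum of $\acd {G/N}$ over all pairs with $\acd G \le 2m$ equals $m(m+1)$.  We do not determine this supremum between consecutive even integers.  For a concrete example, we will see a group $G$ of order $2058$ with a normal subgroup $N$ of order $3$ so that $\acd G = 316/93 < 67/19 = \acd {G/N}$.

Several variations of the average were studied in \cite{hung} and \cite{lewis}.  If $p$ is a prime, then $\irri {p'}G$ is the set of irreducible characters of degree prime to $p$, and $\acdd {p'}G$ is the average of their degrees.  Using the McKay conjecture, which is now a theorem of Cabanes and Sp\"ath \cite{CS}, we obtain a quadratic bound here as well.

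\begin{theorem} \label{third}
Let $N$ be a normal subgroup of $G$, and let $p$ be a prime.  Then $\acdd {p'}{G/N} \le \acdd {p'}G^2$.  The exponent $2$ cannot be lowered for any prime $p$.
\end{theorem}

Now write $\acdd {\QQ}G$ and $\acdd {\RR}G$ for the average degrees of the rational valued and the real valued irreducible characters.  These behave quite differently.

\begin{theorem} \label{fourth}
For all positive numbers $\epsilon$ and $M$, there is a solvable group $G$ with a normal subgroup $N$ so that $\acdd {\QQ}G = \acdd {\RR}G < 2 + \epsilon$ and $\acdd {\QQ}{G/N} = \acdd {\RR}{G/N} > M$.
\end{theorem}

Moret\'o proved in Theorem A of \cite{moreto} that $|G|$ is bounded in terms of $\acd G$ when the solvable radical $\sol G$ is trivial.  He pointed out that a positive answer to his first question would bound $|G:\sol G|$ for all groups.  Theorem \ref{first} yields a polynomial bound.

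\begin{corollary} \label{fifth}
If $G$ is any group, then $|G:\sol G| \le \acd G^{100}$.
\end{corollary}

We have not tried to optimize this exponent.  Question 5.2 of \cite{moreto} asks whether it can be replaced by $4$, and we do not settle that question.

Our starting point is the method of \cite{lewis}.  There, the characters of a semi-direct product $HV$ are sorted by the orbits of $H$ on $\irr V$, and the contribution of an orbit is compared with that of $H$ by playing the index of the stabilizer against its number of linear characters (see Lemma 2.1 and Theorem 3.3 of \cite{lewis}).  We sort the characters in the same way for an arbitrary normal subgroup.  Now there may be no linear characters to count, so we use instead the products of the characters of $G/N$ with one character of least degree over the orbit.  Our examples are semi-direct products, and we compute their averages as in Section 3 of \cite{lewis}.

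\section{Some Small Facts}

We first record three inequalities that can be found in Gallagher's paper \cite{gal}.  If $N$ is normal in $G$ and $\theta \in \irr N$, then $\irr {G \mid \theta}$ is the set of irreducible characters of $G$ lying over $\theta$.

\begin{lemma} \label{gallagher}
Let $H$ be a subgroup and $N$ a normal subgroup of $G$.
\begin{enumerate}
\item $k(H) \le |G:H| \, k(G)$.
\item If $\theta \in \irr N$ is $G$-invariant, then $|\irr {G \mid \theta}| \le k(G/N)$.
\item $k(G) \le k(N) \, k(G/N)$.
\end{enumerate}
\end{lemma}

The exact form of Theorem \ref{first} comes from the following piece of calculus.

\begin{lemma} \label{calculus}
Let $D$ and $c$ be positive integers.  Suppose that $x_1, \dots, x_t$ are real numbers, each at least $D$, whose sum is $Dc$.  Then
$$
\sum_{i=1}^t \left( 1 - \frac {D - 1/2}{x_i} \right) \ge 1 - \frac D{2c}.
$$
\end{lemma}

\begin{proof}
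Observe that $1 \le t \le c$.  Since $1/x$ is convex, replacing two of the numbers $x$ and $y$ by $D$ and $x + y - D$ does not decrease the sum of the reciprocals.  Doing this $t-1$ times, we obtain
$$
\sum_{i=1}^t \frac 1{x_i} \le \frac {t-1}D + \frac 1{D(c-t+1)}.
$$
Hence, the sum in the statement is at least
$$
g(t) = t - \left( 1 - \frac 1{2D} \right) \left( t - 1 + \frac 1{c-t+1} \right).
$$
The function $g$ is concave on the real interval $[1,c]$, so it suffices to check the endpoints.  We have $1 - 1/(2D) \le D/2$ because $(D-1)^2 \ge 0$, and so,
$$
g(1) = 1 - \frac 1c \left( 1 - \frac 1{2D} \right) \ge 1 - \frac D{2c}.
$$
Also, $g(c) = c/(2D) \ge 1 - D/(2c)$ because $(c-D)^2 \ge 0$.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{fifth}.  It follows the argument for Theorem 9 of \cite{GR}, and it rests on two results that depend on the classification.  Fulman and Guralnick proved in \cite{FG} that $k(X) \le |X|^{0.41}$ when $X$ is almost simple.  Garonzi and Mar\'oti proved in \cite{GM} that a permutation group of degree $n \ge 4$ has at most $5^{(n-1)/3}$ classes.  It follows that $5^{n/3}$ is a bound for every $n$.

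\begin{lemma} \label{radical}
If $\sol G = 1$, then $|G| \le \acd G^{50}$.
\end{lemma}

\begin{proof}
We may assume that $G > 1$.  Write the socle of $G$ as a product $S_1 \times \dots \times S_n$ of nonabelian simple groups, and let $B$ be the kernel of the action of $G$ on these factors.  Set $B_0 = B$ and $B_i = C_B (S_1 \cdots S_i)$.  Then $B_n = 1$, and $B_{i-1}/B_i$ is almost simple with socle isomorphic to $S_i$.  By Lemma \ref{gallagher} (3), we have $k(B) \le |B|^{0.41}$.

Next, $k(G/B)$ is at most $|G:B|$ and at most $5^{n/3}$.  Since $5^{0.52/3} < 60^{0.07}$ and $|B| \ge 60^n$, we see that
$$
k(G/B) \le |G:B|^{0.48} \, 5^{0.52n/3} \le |G:B|^{0.48} |B|^{0.07}.
$$
Therefore, $k(G) \le |G|^{0.48}$.  The sum of the character degrees is at least $|G|^{1/2}$ because the sum of their squares is $|G|$.  We conclude that $\acd G \ge |G|^{0.02}$.
\end{proof}

\section{Characters over a fixed character}

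In this section, $N$ is a normal subgroup of $G$ and $\theta \in \irr N$.  We let $T$ be the stabilizer of $\theta$ in $G$, and we put $m = |G:T|$.  For $\psi \in \irr {G \mid \theta}$, we write
$$
\| \psi \| = \psi (1)/\theta (1).
$$
By Clifford's theorem (Theorem 6.2 of \cite{text}), $\psi_N$ is a multiple of the sum of the $m$ conjugates of $\theta$.  Thus, $\| \psi \| = m [\psi_N, \theta]$, and this is a positive integer.

We begin by relating the degrees in $\irr {G \mid \theta}$ to those in $\irr {G/N}$.  Note that we do not assume that $\theta$ extends to $T$.

\begin{lemma} \label{products}
Fix $\psi_0 \in \irr {G \mid \theta}$, and put $D = \| \psi_0 \|$.
\begin{enumerate}
\item If $\chi \in \irr {G/N}$, then
$$
\sum_{\psi \in \irr {G \mid \theta}} [\chi \psi_0, \psi] \, \| \psi \| = D \chi (1).
$$
\item If $\psi \in \irr {G \mid \theta}$, then
$$
\sum_{\chi \in \irr {G/N}} [\chi \psi_0, \psi] \, \chi (1) = \frac Dm \| \psi \|.
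$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(\chi \psi_0)_N = \chi (1) (\psi_0)_N$, all the irreducible constituents of $\chi \psi_0$ lie over $\theta$.  Comparing degrees gives (1).

For (2), observe that $\sum_\chi \chi (1) \chi = (1_N)^G$ and that $(1_N)^G \psi_0 = ((\psi_0)_N)^G$.  By Frobenius reciprocity, the sum in (2) equals
$$
[(\psi_0)_N, \psi_N] = m \, [(\psi_0)_N, \theta] \, [\psi_N, \theta] = \frac Dm \| \psi \|. \qedhere
$$
\end{proof}

We now come to the main comparison.

\begin{theorem} \label{relative}
Let $a$ be the average and $D$ the minimum of the numbers $\| \psi \|$ for $\psi \in \irr {G \mid \theta}$.  Then $\acd {G/N} \le D (a + 1 - D)$.
\end{theorem}

\begin{proof}
Choose $\psi_0 \in \irr {G \mid \theta}$ with $\| \psi_0 \| = D$, and define
$$
h (\psi) = 1 - \frac {D - 1/2}{\| \psi \|}
$$
for $\psi \in \irr {G \mid \theta}$.  We will estimate the sum
$$
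S = \sum_{\chi \in \irr {G/N}} \ \sum_{\psi \in \irr {G \mid \theta}} \chi (1) \, [\chi \psi_0, \psi] \, h (\psi)
$$
in two ways.

First fix $\chi$, and list each number $\| \psi \|$ exactly $[\chi \psi_0, \psi]$ times.  Every entry of this list is at least $D$, and by Lemma \ref{products} (1), the entries sum to $D \chi (1)$.  Applying Lemma \ref{calculus} with $c = \chi (1)$, we see that the inner sum in $S$ is at least $\chi (1) - D/2$.  This implies that
$$
S \ge k(G/N) \left( \acd {G/N} - \frac D2 \right).
$$

Now sum over $\chi$ first.  By Lemma \ref{products} (2), we have
$$
S = \frac Dm \sum_{\psi \in \irr {G \mid \theta}} \| \psi \| \, h (\psi) = \frac Dm \, |\irr {G \mid \theta}| \left( a - D + \frac 12 \right).
$$
The Clifford correspondence (Theorem 6.11 of \cite{text}) and Lemma \ref{gallagher} yield
$$
|\irr {G \mid \theta}| = |\irr {T \mid \theta}| \le k(T/N) \le m \, k(G/N).
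$$
Since $a \ge D$, the number $a - D + 1/2$ is positive, and so,
$$
S \le D \, k(G/N) \left( a - D + \frac 12 \right).
$$
Comparing the two estimates, we obtain $\acd {G/N} - D/2 \le D(a - D + 1/2)$, which is the desired inequality.
\end{proof}

We turn to characters of $p'$-degree.  Let $\irri {p'}{G \mid \theta}$ be the intersection of $\irri {p'}G$ and $\irr {G \mid \theta}$.  We need a substitute for Lemma \ref{gallagher}, and it comes from the relative form of the McKay conjecture, which we state in the following case.  Suppose that $K$ is normal in a group $X$, that $\nu \in \irr K$ is $X$-invariant of $p'$-degree, and that $P/K$ is a Sylow $p$-subgroup of $X/K$.  Then
$$
|\irri {p'}{X \mid \nu}| = |\irri {p'}{N_X (P) \mid \nu}|.
$$
Isaacs, Malle, and Navarro reduced this statement in \cite{IMN} to a condition on simple groups, and the verification of that condition was completed in \cite{CS}.  Taking $K = 1$ gives the usual McKay equality.

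\begin{lemma} \label{count}
For every prime $p$, we have $|\irri {p'}{G \mid \theta}| \le m \, |\irri {p'}{G/N}|$.
\end{lemma}

\begin{proof}
We may assume that $\irri {p'}{G \mid \theta}$ is not empty, so $p$ divides neither $m$ nor $\theta (1)$.  Let $P/N$ be a Sylow $p$-subgroup of $T/N$, and note that it is also a Sylow $p$-subgroup of $G/N$.  Put $H = N_G (P)$, $J = H \cap T$, and $L = P'N$.  By the Clifford correspondence and the relative McKay equality,
$$
|\irri {p'}{G \mid \theta}| = |\irri {p'}{T \mid \theta}| = |\irri {p'}{J \mid \theta}|.
$$

Let $\eta \in \irri {p'}{J \mid \theta}$.  The irreducible constituents of $\eta_P$ have $p'$-degree and lie over $\theta$.  As $P/N$ is a $p$-group, they are extensions of $\theta$ (see Corollary 11.29 of \cite{text}).  By Gallagher's theorem (Corollary 6.17 of \cite{text}), any two extensions of $\theta$ to $P$ differ by a linear character of $P/N$, so they all have the same restriction $\theta_1$ to $L$.  It follows that $\theta_1$ is irreducible and $J$-invariant, and that every such $\eta$ lies over $\theta_1$.  Using Lemma \ref{gallagher}, we obtain
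$$
|\irri {p'}{J \mid \theta}| \le k(J/L) \le |H:J| \, k(H/L) \le m \, k(H/L).
$$
A character in $\irri {p'}{H/N}$ has linear constituents on $P/N$, so it has $L$ in its kernel.  Conversely, the characters in $\irr {H/L}$ have $p'$-degree by It\^o's theorem (Theorem 6.15 of \cite{text}).  Hence, $k(H/L) = |\irri {p'}{H/N}|$, and this is $|\irri {p'}{G/N}|$ by the McKay equality.
\end{proof}

With this count in hand, a cruder version of the argument for Theorem \ref{relative} is available.

\begin{theorem} \label{relative p}
Let $p$ be a prime, and assume that $\irri {p'}{G \mid \theta}$ is not empty.  If $a$ is the average of the numbers $\| \psi \|$ for $\psi \in \irri {p'}{G \mid \theta}$, then $\acdd {p'}{G/N} \le a^2$.
\end{theorem}

\begin{proof}
Choose $\psi_0 \in \irri {p'}{G \mid \theta}$ of least degree, so $D = \| \psi_0 \| \le a$.  If $\chi \in \irri {p'}{G/N}$, then $\chi \psi_0$ has $p'$-degree, and so, it has a constituent in $\irri {p'}{G \mid \theta}$.  Applying Lemma \ref{products} (2) and then Lemma \ref{count}, we find that
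\begin{align*}
\sum_{\chi \in \irri {p'}{G/N}} \chi (1)
&\le \sum_{\psi \in \irri {p'}{G \mid \theta}} \ \sum_{\chi \in \irr {G/N}} [\chi \psi_0, \psi] \, \chi (1) \\
&= \frac Dm \, a \, |\irri {p'}{G \mid \theta}| \le D a \, |\irri {p'}{G/N}|.
\end{align*}
Therefore, $\acdd {p'}{G/N} \le Da \le a^2$.
\end{proof}

\section{Semi-direct products}

In this section, we construct the examples.  The first family uses a cyclic group that moves the linear characters of an extraspecial group and fixes the nonlinear ones.

Let $m$ and $n$ be positive integers, and let $q$ and $r$ be odd primes that are congruent to $1$ modulo $m$.  Let $E$ be extraspecial of order $q^{2n+1}$ and exponent $q$, and let $\zeta$ have multiplicative order $m$ modulo $q$.  Then $E$ has an automorphism of order $m$ that centralizes $Z(E)$ and acts on two complementary maximal isotropic subspaces of $E/Z(E)$ as the scalars $\zeta$ and $\zeta^{-1}$.  Let $C$ be the group it generates, and set $H = CE$.  Finally, let $H$ act with kernel $E$ on a cyclic group $V$ of order $r$, and set $G = HV$.

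\begin{lemma} \label{extraspecial}
With this notation, we have
$$
\acd E = \frac {q^{2n} + q^n (q-1)}{q^{2n} + q - 1}
$$
and
$$
\acd {G/V} = \frac {m + q^{2n} - 1 + m q^n (q-1)}{m + (q^{2n} - 1)/m + m(q-1)}.
$$
The set $\irr G \setminus \irr {G/V}$ has $(r-1) k(E)/m$ members, and their average degree is $m \, \acd E$.
\end{lemma}

\begin{proof}
The group $E$ has $q^{2n}$ linear characters and $q-1$ irreducible characters of degree $q^n$, and this gives the first formula.  Every $C$-orbit of nonprincipal linear characters of $E$ has length $m$.  The nonlinear irreducible characters are determined by their restrictions to $Z(E)$, so they are $C$-invariant.  Since $C$ is cyclic, each of them has $m$ extensions to $H$.  Thus, $\irr H$ consists of $m$ characters over $1_E$ of degree $1$, $(q^{2n} - 1)/m$ induced characters of degree $m$, and $m(q-1)$ characters of degree $q^n$.  As $G/V \cong H$, the second formula follows.

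There are $(r-1)/m$ orbits of $G$ on $\irr V \setminus \{ 1_V \}$, and each character $\lambda$ in this set has stabilizer $V \times E$.  By the Clifford correspondence, the characters over $\lambda$ are the $(\lambda \times \varphi)^G$ with $\varphi \in \irr E$.  These are distinct and have degrees $m \varphi (1)$.
\end{proof}

Taking $m = 2$, $n = 1$, $q = 7$, and $r = 3$ gives the group of order $2058$ from the Introduction.  Here $G/V$ has $38$ irreducible characters with degree sum $134$, and $G$ has $55$ further irreducible characters with degree sum $182$.  Hence, $\acd {G/V} = 67/19$ and $\acd G = 316/93$.

The second family deals with fields of values.

\begin{lemma} \label{affine}
Let $q$ be a power of $9$, and let $H$ be the affine group of order $q(q-1)$ over the field with $q$ elements.  Let $I$ be the subgroup of index $2$ in $H$.  Suppose that $V$ is elementary abelian of order $3^s$, that $I$ centralizes $V$, and that the elements of $H \setminus I$ invert $V$.  Let $G = HV$.  Then every real irreducible character of $G$ is rational valued, and
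$$
\acdd {\RR}{G/V} = \frac {q+1}3, \qquad \acdd {\RR}G = \frac {q + 1 + 2(3^s - 1)}{3^s + 2}.
$$
\end{lemma}

\begin{proof}
The real irreducible characters of $H$ are two linear characters and the unique nonlinear character, which has degree $q-1$.  All three are rational valued.

Fix $t \in H \setminus I$.  The group $I$ has two nonlinear irreducible characters, which correspond to the two orbits of the nonzero squares on the nonprincipal characters of the additive group of the field.  They are interchanged by $t$.  Since $4$ divides $q-1$, we know that $-1$ is a square, and so, both are real.  The linear characters of $I$ are fixed by $t$, and exactly two of them are real.

Let $\lambda \in \irr V \setminus \{ 1_V \}$.  The stabilizer of $\lambda$ is $V \times I$, and $\lambda^t = \overline \lambda$.  The characters over $\lambda$ are the $(\lambda \times \varphi)^G$ with $\varphi \in \irr I$, and the complex conjugate of $(\lambda \times \varphi)^G$ is $(\lambda \times \overline \varphi^{\, t})^G$.  Thus, $(\lambda \times \varphi)^G$ is real if and only if $\varphi^t = \overline \varphi$.  By the previous paragraph, this happens exactly when $\varphi$ is one of the two real linear characters.  In that case, $(\lambda \times \varphi)^G$ has degree $2$, and it is rational valued because $\lambda + \overline \lambda$ is.  Since there are $(3^s - 1)/2$ orbits of characters $\lambda$, we obtain $3^s - 1$ real characters of degree $2$.  The formulas follow.
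\end{proof}

\section{Main Theorem}

It remains to pass from a single orbit on $\irr N$ to all of $\irr G$.

\begin{theorem} \label{main}
Let $N$ be a normal subgroup of $G$, and let $p$ be a prime.
\begin{enumerate}
\item There is a positive integer $D$ so that $\acd {G/N} \le D (\acd G + 1 - D)$.
\item $\acdd {p'}{G/N} \le \acdd {p'}G^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\theta$ runs over representatives of the $G$-orbits on $\irr N$, the sets $\irr {G \mid \theta}$ partition $\irr G$.  For at least one of these sets, the average degree is at most $\acd G$.  For that character $\theta$, the number $a$ in Theorem \ref{relative} satisfies $a \le \acd G/\theta (1) \le \acd G$, and (1) follows.

In the same way, the nonempty sets $\irri {p'}{G \mid \theta}$ partition $\irri {p'}G$, and one of them has average degree at most $\acdd {p'}G$.  Now Theorem \ref{relative p} gives (2).
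\end{proof}

We can now deduce the results in the Introduction.  Theorem \ref{first} is Theorem \ref{main} (1), together with the inequality $D(a + 1 - D) \le (a+1)^2/4$.  The maximum of $D(2m + 1 - D)$ over the integers is $m(m+1)$, and this proves Corollary \ref{first a} (1).  If $a \le 2$ and $D$ is a positive integer, then $D(a + 1 - D) - a = (D-1)(a-D) \le 0$, and this proves Corollary \ref{first a} (2).  For Corollary \ref{fifth}, we combine Lemma \ref{radical} with Theorem \ref{first} to see that
$$
|G:\sol G| \le \acd {G/\sol G}^{50} \le \acd G^{100}.
$$

For Theorem \ref{second}, we use the groups of Lemma \ref{extraspecial} with $N = V$.  Dirichlet's theorem allows us to take $q$ and $r$ as large as we like.  Suppose first that $n = 1$.  Then $\acd E < 2$, and $\acd {G/V}$ tends to $m(m+1)$ as $q$ grows.  Fix $q$ so that $\acd {G/V} > m(m+1) - \epsilon$.  As $r$ grows, $\acd G$ tends to $m \, \acd E < 2m$, and this proves (1).  Next, take $m = n = 2$ and $r = 3$.  We have
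$$
\acd {G/V} = 2 + \frac 4q + O(q^{-2}) \quad \mbox{and} \quad 2 \, \acd E = 2 + \frac 2q + O(q^{-2}).
$$
Since $\acd G$ is a weighted average of these two numbers with positive weights, (2) holds when $q$ is large.

The bound in Theorem \ref{third} is Theorem \ref{main} (2).  In the examples for Theorem \ref{second} (1), we may choose $m$ prime to $p$ and arbitrarily large, with $q$ and $r$ different from $p$.  Then $p$ does not divide $|G|$, so $\acdd {p'}G < 2m$ and $\acdd {p'}{G/N} > m(m+1) - \epsilon$.  This rules out every exponent smaller than $2$.  Finally, Theorem \ref{fourth} follows from Lemma \ref{affine} with $N = V$, by choosing $q > 3M$ and then letting $s$ be large.

\end{document}
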